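\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{E-Design Using a First-Order Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Lau, Wang, and Zhou that E-design has a deterministic rounding algorithm with approximation ratio $(1-\sqrt{(d-1)/k})^{-2}$ for every budget $k \geq d$. The proof uses a potential that is the minimum of a function of one variable. The vanishing of the derivative at the minimizer implies directly that some input vector lowers the potential by one. This replaces both the interlacing polynomials and the barrier-shift inequality in earlier proofs of the bound.
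\end{abstract}

\section{Introduction}

An instance of E-design consists of vectors $v_1, \ldots, v_m$ spanning $\R^d$ and an integer budget $k \geq d$. The task is to select a multiset $S$ of $k$ indices for which $\lambda_{\min}(\sum_{i \in S} v_i v_i^\top)$ is as large as possible. A rounding algorithm builds $S$ from a solution to the convex relaxation
\begin{equation} \label{eq:CP}
\max_{x \in \R^m_+} \ \lambda_{\min}\bigg( \sum_{i=1}^m x(i)\, v_i v_i^\top \bigg)
\qquad \text{subject to} \qquad \sum_{i=1}^m x(i) = k.
\end{equation}

\subsection{Previous Work}

Allen-Zhu, Li, Singh, and Wang~\cite{AZLSW21} used regret minimization to round \eqref{eq:CP} within a factor $1+\eps$ when $k = \Omega(d/\eps^2)$. Lau, Wang, and Zhou~\cite[Theorem 1.1]{LWZ24} covered all $k \geq d$, with ratio $(1-\sqrt{(d-1)/k})^{-2}$ and rounding time $O(kmd^{\omega+1})$, where $\omega \geq 2$ is the exponent of matrix multiplication. Their proof draws on Marcus, Spielman, and Srivastava~\cite{MSS22} for the interlacing of expected characteristic polynomials, for the computation of these polynomials, and for estimates on their roots.

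The most elementary earlier route to this constant that we know is the lower-barrier half of the argument of Batson, Spielman, and Srivastava~\cite{BSS12}. Chkifa and Dolbeault~\cite{CD24} obtained the constant in this way for least-squares sampling; see also Chkifa, Dolbeault, Krieg, and Ullrich~\cite{CDKU26}, who treat equal weights. Kozyrev and Osinsky~\cite{KO25} obtained it, and a refinement, for column subset selection, with an algorithm that can also update its barrier adaptively. These are the closest works to ours. All of them rest on a form of the barrier-shift inequality \eqref{eq:BSS} below.

\subsection{Our Results}

We give a new and self-contained proof of the E-design theorem of~\cite{LWZ24}, including its running time. Time is measured in arithmetic operations, and square roots are used only in preprocessing.

\begin{theorem} \label{t:main}
Let $k \geq d$, let $x \in \R^m_+$ have $\sum_i x(i) = k$, and suppose that $X = \sum_i x(i)\, v_i v_i^\top$ is positive definite. A deterministic algorithm finds a multiset $S$ of size $k$ with
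\[
\sum_{i \in S} v_i v_i^\top \succeq \bigg( 1 - \sqrt{\frac{d-1}{k}} \bigg)^{2} X
\]
in $O(kmd^2 + kd^3 \log d)$ time. In particular, E-design has a deterministic rounding algorithm with ratio $(1-\sqrt{(d-1)/k})^{-2}$ and running time $O(kmd^{\omega+1})$.
\end{theorem}

The last sentence follows by taking $x$ optimal for \eqref{eq:CP} and noting that $m \geq d$. The paper~\cite{LWZ24} also rederives known guarantees for D-design and A-design. Those proofs do not need the interlacing property, and we do not revisit them.

\subsection{Technical Overview}

Let $A$ be the sum of the outer products selected so far. The barrier method keeps a number $\ell$ below the spectrum of $A$ and advances it by a prescribed amount $\delta$ for each new vector. To show that some vector pays for the advance, it compares the two resolvents $Y = (A - \ell I)^{-1}$ and $Z = (A - (\ell+\delta) I)^{-1}$ through
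\begin{equation} \label{eq:BSS}
\frac{\tr Z^2}{\tr Z - \tr Y} - \tr Z \ \geq \ \frac{1}{\delta} - \tr Y .
\end{equation}
This is the technical step of the method. It comes from a Cauchy--Schwarz estimate on mixed traces of $Y$ and $Z$~\cite[Claim 3.6]{BSS12}. The interlacing proof uses its counterpart for polynomials~\cite[Lemma 4.3]{MSS22}.

We avoid this step by fixing a target $\gamma I$ and bounding the number of vectors still needed in terms of the \emph{deficit} $D = \gamma I - A$. The bound is the minimum over $s$ of
\[
s\,(1 + \tr B), \qquad \text{where } B = (sI - D)^{-1}.
\]
By averaging, some vector lowers this expression by at least $s \tr B^2/(1 + \tr B)$. The derivative of the expression in $s$ is $(1 + \tr B) - s \tr B^2$. So at the minimizer the guaranteed decrease is exactly one, and it only remains to compare the first and last values of the potential.

The trace of the resolvent, its rank-one update, and the averaging over the input vectors are taken from~\cite{BSS12}. Optimizing a resolvent expression to control a spectral edge is also a known idea. It appears in Lehner's formula~\cite{Leh99} and in recent algorithms for the Kadison--Singer problem~\cite{EJ26,Kat26}. Our contribution is the observation that, for the potential above, the first-order condition does the work of \eqref{eq:BSS} and gives the same constant.

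\subsection{Notations}

We write $I$ for the $d \times d$ identity matrix and $[m]$ for $\{1, \ldots, m\}$. For symmetric matrices, $M \succeq N$ means that $M - N$ is positive semidefinite. Sizes of multisets and sums over them count multiplicities.

\section{The Potential Function} \label{s:potential}

In this section, $w_1, \ldots, w_m \in \R^d$ are vectors and $p$ is a probability distribution on $[m]$ such that
\begin{equation} \label{eq:isotropic}
\sum_{i=1}^m p_i\, w_i w_i^\top = I.
\end{equation}
Thus the $p$-average of $w_i^\top M w_i$ is $\tr M$ for every matrix $M$.

\begin{definition}
A number $s$ is \emph{admissible} for a symmetric matrix $D$ if $s > 0$ and $s > \lambda_{\max}(D)$. For such $s$, let
\[
\Phi_D(s) := s \left( 1 + \tr (sI - D)^{-1} \right).
\]
\end{definition}

If $s$ is admissible for $D$, then it is admissible for every $D - w_i w_i^\top$. The following lemma is the main step.

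\begin{lemma} \label{l:step}
If $s$ is admissible for $D$, then some $i \in [m]$ satisfies
\[
\Phi_D(s) - \Phi_{D - w_i w_i^\top}(s) \ \geq \ 1 - \frac{s\, \Phi_D'(s)}{\Phi_D(s)}.
\]
In particular, the decrease is at least $1$ when $s$ minimizes $\Phi_D$.
\end{lemma}

\begin{proof}
Let $B = (sI - D)^{-1}$. By the Sherman--Morrison formula,
\begin{equation} \label{eq:drop}
\Phi_D(s) - \Phi_{D - w_i w_i^\top}(s) = \frac{s\, w_i^\top B^2 w_i}{1 + w_i^\top B w_i}.
\end{equation}
The denominators are positive, so the largest of these fractions is at least the $p$-average of the numerators divided by the $p$-average of the denominators. Since $\Phi_D'(s) = 1 + \tr B - s \tr B^2$, that quotient is
\[
\frac{s \tr B^2}{1 + \tr B} = 1 - \frac{s\, \Phi_D'(s)}{\Phi_D(s)}. \qedhere
\]
\end{proof}

The second lemma supplies the first and last values of the potential.

\begin{lemma} \label{l:ends}
Suppose $\mu := \lambda_{\max}(D) > 0$. Then $\Phi_D$ attains a minimum on $(\mu, \infty)$, and this minimum is at least $(1 + \sqrt{\mu})^2$. If $D = \mu I$, the minimum equals $(\sqrt{d} + \sqrt{\mu})^2$ and is attained at $s = \mu + \sqrt{d\mu}$.
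\end{lemma}

\begin{proof}
For $q > 0$ and $s > \mu$,
\[
s \Big( 1 + \frac{q}{s - \mu} \Big) = q + \mu + (s - \mu) + \frac{q\mu}{s - \mu} \ \geq \ (\sqrt{q} + \sqrt{\mu})^2,
\]
with equality at $s = \mu + \sqrt{q\mu}$. For $q = 1$, the left side is a lower bound on $\Phi_D(s)$ that tends to infinity at both ends of $(\mu, \infty)$. For $q = d$, it equals $\Phi_{\mu I}(s)$.
\end{proof}

\section{Potential Based Algorithm for E-Design} \label{s:algorithm}

We begin with the usual normalization. Take a Cholesky factorization $X = LL^\top$, and set $p_i = x(i)/k$ and $w_i = \sqrt{k}\, L^{-1} v_i$. Then \eqref{eq:isotropic} holds, and the inequality in Theorem~\ref{t:main} is equivalent to
\begin{equation} \label{eq:goal}
\sum_{i \in S} w_i w_i^\top \succeq \big( \sqrt{k} - \sqrt{d-1} \big)^2 I.
\end{equation}
If $d = 1$, then some $w_i^2 \geq 1$, and $k$ copies of this index suffice. For $d \geq 2$, let $c := \sqrt{k/(d-1)} - 1 > 0$, so that
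\[
k = (d-1)(1+c)^2 \qquad \text{and} \qquad \big( \sqrt{k} - \sqrt{d-1} \big)^2 = (d-1)\, c^2.
\]

\begin{framed}
\noindent \textbf{Algorithm for E-Design}

\smallskip
\noindent \textbf{Input:} the normalized vectors $w_1, \ldots, w_m \in \R^d$ and $k \geq d \geq 2$.
\begin{enumerate}
\item Set $S \gets \emptyset$ and $D \gets dc^2 I$.
\item While $\lambda_{\max}(D) > c^2$:
\begin{enumerate}
\item Let $s$ minimize $\Phi_D$.
\item Choose $i$ maximizing \eqref{eq:drop}, add it to $S$, and set $D \gets D - w_i w_i^\top$.
\end{enumerate}
\item Pad $S$ to size $k$ with arbitrary indices and return it.
\end{enumerate}
\end{framed}

Section~\ref{ss:analysis} proves the approximation guarantee. Section~\ref{ss:time} shows that a grid of values of $s$ can stand in for the exact minimization, and counts the operations.

\subsection{Analysis for E-Design} \label{ss:analysis}

By Lemma~\ref{l:ends}, the potential $\min_s \Phi_D(s)$ starts at
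\[
d(1+c)^2 = k + (1+c)^2,
\]
and it is larger than $(1+c)^2$ whenever the loop condition holds. By Lemma~\ref{l:step}, it falls by at least $1$ from each iteration to the next. Hence the loop selects at most $k$ vectors. When it stops,
\[
\sum_{i \in S} w_i w_i^\top = dc^2 I - D \succeq (d-1)\, c^2 I.
\]
This is \eqref{eq:goal}, and padding preserves it.

\subsection{Analysis of the Running Time} \label{ss:time}

Let $\eps = 1/(4k)$. Start with $s = dc(1+c)$, which is the initial minimizer by Lemma~\ref{l:ends}, and replace the body of the loop by the following rule.
\begin{quote}
Multiply $s$ by $1 - \eps$. If this increased $\Phi_D(s)$, perform Step 2(b).
\end{quote}
We claim that after every iteration $s$ is admissible and $\Phi_D(s) \leq d(1+c)^2 - |S|$. The count in Section~\ref{ss:analysis} then applies unchanged.

Suppose the claim holds before an iteration, and let $t = (1-\eps)s$ be the new value. Since $\Phi_D(s) \leq d(1+c)^2 \leq 2k$, we have $sI - D \succeq 2\eps s I$, and so $tI - D \succeq \frac12 (sI - D)$. Thus $t$ is admissible and $\Phi_D(t) \leq 2\Phi_D(s) \leq 1/\eps$. If $\Phi_D(t) \leq \Phi_D(s)$, we are done. Otherwise, write $\mu_j$ for the eigenvalues of $D$, and note that $\Phi_D(1/r) = 1/r + \sum_j 1/(1 - r\mu_j)$ is convex in $r$, term by term. Its tangent at $r = 1/t$ gives
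\[
0 < \Phi_D(t) - \Phi_D(s) \leq -\eps\, t\, \Phi_D'(t) \leq -\frac{t\, \Phi_D'(t)}{\Phi_D(t)}.
\]
By Lemma~\ref{l:step} at $t$, Step 2(b) cancels this increase and lowers the value by at least $1$ more. This proves the claim.

The loop continues only while $s > c^2$, and initially
\[
\frac{s}{c^2} = \frac{d}{1 - \sqrt{(d-1)/k}} \leq 2d^2.
\]
So there are $O(k \log d)$ iterations. Each takes $O(d^3)$ time to test $c^2 I - D \succeq 0$ and to evaluate $\Phi_D$ by Gaussian elimination. At most $k$ of them perform Step 2(b), which takes $O(md^2)$ time, as does the normalization. The total is $O(kmd^2 + kd^3 \log d)$, and Theorem~\ref{t:main} is proved. \qed

\section*{Concluding Remarks and Open Questions}

The proof shows where the term $d-1$ comes from. The potential starts with $d$ eigenvalues contributing, and Lemma~\ref{l:ends} charges for one of them as long as the algorithm has not finished.

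Repetitions are what keep the distribution in \eqref{eq:isotropic} available at every step. Is there a similar potential when each vector may be used only once? It would also be interesting to know whether a first-order condition can replace both shift estimates in the two-sided sparsification theorem of~\cite{BSS12}.

\end{document}
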